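\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Orbit semigroups and the wild width of a dimension vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wild width $w$ of a dimension vector is the largest value of its minimum on a wild subquiver. We show that this number governs the saturation of orbit semigroups, uniformly over all quivers without oriented cycles. For representations bounded by the given dimension vector, every $d>w^2/4$ is a saturation factor, and no $d\leq c\sqrt w$ is one. For $d>w^4$, the semi-invariants of weight $d\sigma$ separate the points of the moduli space.
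\end{abstract}
\maketitle

\section{Introduction}

The representation type of a quiver $Q$ can be read off from its semi-invariants. The \emph{orbit semigroup} of a representation $W$ of dimension vector $\beta$ is
$$
S(W)=\{\sigma\in\ZZ^{Q_0}\mid f(W)\neq0\text{ for some }f\in\SI(Q,\beta)_\sigma\}.
$$
Chindris \cite{C} proved that a connected quiver without oriented cycles is Dynkin or Euclidean exactly when all these semigroups are saturated. He also proved saturation for thin representations of arbitrary quivers.

This leaves open how badly saturation fails for a given wild quiver in a given dimension, and which part of the quiver is responsible. Call an integer $d\geq1$ a \emph{saturation factor} of $S(W)$ if $d\sigma\in S(W)$ whenever some positive multiple of $\sigma$ lies in $S(W)$. Bounding $d$ amounts to making King's semi-stability criterion \cite{K} effective. It is also the problem of base point freeness on quiver moduli \cite{BDF}, and of comparing the commutative and non-commutative ranks of a matrix space \cite{CK,IQS}. The bounds of Derksen and Makam \cite{DM1,DM2} are linear in $\dim_kW$. They do not see the representation type, although $d=1$ works in every dimension for a Euclidean quiver.

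We show that the failure of saturation is measured by one number attached to the wild subquivers. Let $\beta:Q_0\to\ZZ_{\geq0}\cup\{\infty\}$. Define the \emph{wild width} of $\beta$ by
$$
w(Q,\beta)=\max_{Q'}\ \min_{x\in Q'_0}\beta(x),
$$
where $Q'$ runs over the connected wild subquivers of $Q$, and the maximum is $0$ if there are none. Equivalently, it is the least $w$ such that the vertices with $\beta(x)>w$ span a disjoint union of Dynkin and Euclidean quivers. The base field $k$ is algebraically closed of characteristic zero.

Our main result is the following.

\begin{theorem}\label{main-thm}
There is an absolute constant $c>0$ with the following property. Let $Q$ be a finite quiver without oriented cycles, let $\beta:Q_0\to\ZZ_{\geq0}\cup\{\infty\}$, and put $w=w(Q,\beta)$. Let $d\geq1$.
\begin{enumerate}
\item If $d>w^2/4$, then $d$ is a saturation factor of $S(W)$ for every representation $W$ with $\underline d_W\leq\beta$.
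\item If $d\leq c\sqrt w$, then there is a representation $W$ with $\underline d_W\leq\beta$ such that none of $1,\dots,d$ is a saturation factor of $S(W)$.
\end{enumerate}
\end{theorem}

So an arbitrary collection of pairs $(Q,\beta)$ has a common saturation factor if and only if its wild widths are bounded. The numbers of vertices and arrows play no role, and neither does the size of $\beta$ on a tame part. The main theorem of \cite{C} is the case where $\beta$ is identically $\infty$. Part (1) also gives saturation whenever $w\leq1$, which contains both positive results of \cite{C}. For instance, a configuration of four arbitrary subspaces and any number of lines in a vector space has a saturated orbit semigroup. We do not determine the optimal factor between the orders $\sqrt w$ and $w^2$.

Part (1) is a special case of a theorem on arbitrary algebras. Here and below, ``tame'' includes representation-finite.

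\begin{theorem}\label{algebra-thm}
Let $A=kQ/I$ be a finite dimensional bound quiver algebra and $W$ a finite dimensional $A$-module. Let $\mathcal A$ be a finite set of elements $a\in e_{ha}(\operatorname{rad}A)e_{ta}$ such that $A/(\mathcal A)$ is tame. If $\rk W(a)\leq w$ for all $a\in\mathcal A$, then every $d>w^2/4$ is a saturation factor of $S(W)$.
\end{theorem}

The wild width also controls the separation of points. Let $\mathcal M(Q,\beta)_\sigma=\operatorname{Proj}\bigoplus_{n\geq0}\SI(Q,\beta)_{n\sigma}$ be King's moduli space.

\begin{theorem}\label{separation-thm}
Let $Q$ be a finite quiver without oriented cycles, $\beta$ a dimension vector, $\sigma$ a weight, and $d>w(Q,\beta)^4$. Then $\SI(Q,\beta)_{d\sigma}$ defines an injective morphism from $\mathcal M(Q,\beta)_\sigma$ to a projective space, and its differential is injective at every stable point. In particular, it is a closed embedding if all semi-stable representations are stable.
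\end{theorem}

The closest earlier results concern matrix spaces with generators of small rank. The two ranks agree for generators of rank one \cite{Lo} and for generic partitioned matrices with $2\times2$ blocks \cite{IM}. Blow-ups of size two suffice for skew-symmetric generators of rank two \cite{OS}. Iwamasa \cite{Iw} has recently studied the blow-up size for coefficients of low rank in general. When $A/(\mathcal A)$ is representation-finite, Theorem \ref{algebra-thm} is a statement of this kind (see Remark \ref{finite-rmk}), and we claim no priority for that case. The case $w=0$ follows from the generic decomposition for tame algebras, by the argument of \cite{C}; see also \cite{AI,CK}. What is new is that the tame part may contribute any number of parameters, each acting with arbitrarily large rank. This is what makes the upper bound depend on the same invariant as the lower bound.

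The proof of Theorem \ref{algebra-thm} has two steps. By differentiating in a generic division algebra, we express the dimension of a generic kernel as a value of a sum of $d$ supermodular functions. These are defined on a product of subspace lattices of dimension at most $w$. We then show that such a sum has a maximizer that does not depend on the parameters, however many factors the product has.

The paper is organized as follows. Section \ref{recollection-sec} collects the facts we use on semi-invariants and general presentations. The two steps occupy Sections \ref{kernel-sec} and \ref{lattice-sec}. Section \ref{wild-sec} proves the lower bound and completes the proof of Theorem \ref{main-thm}. Section \ref{separation-sec} proves Theorem \ref{separation-thm}.

\section{Recollection on semi-invariants and presentations}\label{recollection-sec}

Let $A=kQ/I$ be a finite dimensional bound quiver algebra. An element $p\in e_yAe_x$ acts on a module $W$ by a linear map $W(p):W(x)\to W(y)$. Orbit semigroups are defined as for quivers, using the semi-invariants of the module variety.

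\subsection{Determinantal semi-invariants}
Fix a weight $\sigma$. Let $(x_i)$ list each vertex $x$ with $\sigma(x)>0$ exactly $\sigma(x)$ times, and let $(y_j)$ list each vertex $y$ with $\sigma(y)<0$ exactly $-\sigma(y)$ times. For a module $W$, put
$$
W^+=\bigoplus_iW(x_i),\qquad W^-=\bigoplus_jW(y_j),\qquad H=\bigoplus_{i,j}e_{y_j}Ae_{x_i}.
$$
Write $M_n$ for the algebra of $n\times n$ matrices. The space $H\otimes M_n$ is the space of projective presentations of weight $n\sigma$. Its elements are matrices over $A$, so each $X\in H\otimes M_n$ gives a linear map
$$
L_W(X):W^+\otimes k^n\longrightarrow W^-\otimes k^n.
$$
Let $\hom(n\sigma,W)$ be the dimension of its kernel for general $X$. The map is square when $\sigma(\underline d_W)=0$.

\begin{theorem}[\cite{DW1,DW2,Do}]\label{spanning-thm}
One has $n\sigma\in S(W)$ if and only if $L_W(X)$ is invertible for some $X\in H\otimes M_n$. If $A=kQ$ and $\sigma(\beta)=0$, then the functions $W\mapsto\det L_W(X)$ span $\SI(Q,\beta)_{n\sigma}$.
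\end{theorem}

For algebras with oriented cycles, the spanning theorem also involves presentations whose two terms have a common summand. A general one splits off an isomorphism on that summand, so the first assertion is unaffected.

We also use King's criterion \cite{K}: a positive multiple of $\sigma$ lies in $S(W)$ if and only if $W$ is \emph{$\sigma$-semi-stable}. This means that $\sigma(\underline d_W)=0$ and $\sigma(\underline d_U)\leq0$ for all submodules $U$.

\subsection{Tame quotients}
Let $\Gamma_n$ be the product of the automorphism groups of the two projective modules in a presentation of weight $n\sigma$. It acts on $H\otimes M_n$ by left and right multiplication with invertible matrices over $A$. For $\lambda_1,\dots,\lambda_n\in H$, write $\diag(\lambda_1,\dots,\lambda_n)\in H\otimes M_n$ for their direct sum.

\begin{theorem}[\cite{DF,GLS,PY}; see also \cite{AI}]\label{tame-thm}
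Over a tame algebra, the presentations isomorphic to a direct sum of $n$ presentations of weight $\sigma$ are dense among the presentations of weight $n\sigma$.
\end{theorem}

For Dynkin and Euclidean quivers, this comes from Schofield's description \cite{S} of the canonical decomposition of a multiple of a dimension vector.

Let $\mathcal A$ be as in Theorem \ref{algebra-thm} and let $J$ be the ideal it generates. Put $H_1=\bigoplus_{i,j}e_{y_j}Je_{x_i}$. The subspace $H_1\otimes M_n$ is $\Gamma_n$-stable, and automorphisms of projective $A/J$-modules lift to $A$. Hence Theorem \ref{tame-thm}, applied to $A/J$, shows that the map
\begin{equation}\label{dominant}
\begin{aligned}
\Gamma_n\times H^n\times(H_1\otimes M_n)&\longrightarrow H\otimes M_n,\\
(g,\lambda_1,\dots,\lambda_n,Z)&\longmapsto g\cdot(\diag(\lambda_1,\dots,\lambda_n)+Z)
\end{aligned}
\end{equation}
is dominant.

\section{Generic kernels}\label{kernel-sec}

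Throughout this section, $A,W,\mathcal A,w$ are as in Theorem \ref{algebra-thm}, and $\sigma$ is a weight. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$.

\subsection{A lower bound for the kernel}
Let $\mathcal L$ be the lattice of all tuples $C=(C_a)_{a\in\mathcal A}$, where $C_a$ is an $\Omega$-subspace of $\im W(a)\otimes\Omega$. Sums and intersections are taken componentwise. We attach two submodules of $W\otimes\Omega$ to $C$. The first, $\underline C$, is generated by the spaces $C_a$. The second is given by
$$
\overline C(x)=\{v\in W(x)\otimes\Omega\mid W(aq)v\in C_a\text{ for all }a\in\mathcal A,\ q\in e_{ta}Ae_x\}.
$$
By construction, $J\overline C\subseteq\underline C$. For an $\Omega$-point $X$ of $H\otimes M_n$, put $N=\overline C^{\,+}\otimes\Omega^n$ and $M=\underline C^-\otimes\Omega^n$, and define
$$
\psi_X(C)=\dim N-\dim\bigl(L_W(X)N+M\bigr).
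$$

\begin{lemma}\label{psi-lemma}
\begin{enumerate}
\item $\psi_X(C)\leq\dim\ker L_W(X)$.
\item If $X$ is the image of $(g,\lambda_1,\dots,\lambda_n,Z)$ under \eqref{dominant}, then $\psi_X=\psi_{\lambda_1}+\dots+\psi_{\lambda_n}$.
\item The function $\psi_X$ is supermodular, that is,
$$\psi_X(C)+\psi_X(C')\leq\psi_X(C\cap C')+\psi_X(C+C').$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), the inclusion $J\overline C\subseteq\underline C$ gives $L_W(Z)N\subseteq M$. The group $\Gamma_n$ preserves $N$ and $M$, since they come from submodules. Finally, $\psi$ is additive on direct sums of presentations.

For (3), let $L$ be a linear map and consider $\dim N-\dim(LN+M)$ as a function of an arbitrary pair of subspaces. It is non-decreasing in $N$ and non-increasing in $M$. It is supermodular, because
$$L(N\cap N')+(M\cap M')\subseteq(LN+M)\cap(LN'+M').$$
The operation $C\mapsto\overline C$ is monotone and preserves intersections, while $C\mapsto\underline C$ is monotone and preserves sums. Together these facts give (3).
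\end{proof}

\subsection{The bound is attained}
We use the following standard fact. If $D$ is a central division algebra over a field $K$ and $E$ is a $K$-vector space, then every $D$-sub-bimodule of $E\otimes_KD$ equals $E'\otimes_KD$ for some subspace $E'\subseteq E$.

\begin{lemma}\label{division-lemma}
Let $D$ be a central division algebra of dimension $d^2$ over $K$. Suppose that $T(\xi)=\sum_{l=1}^rp_l\xi q_l$, with $p_l,q_l\in D$, is a non-zero map $D\to D$. Then $r\cdot\dim_KT(D)\geq d^2$.
\end{lemma}

\begin{proof}
Identify $\operatorname{End}_K(D)$ with $D\otimes_KD^{op}$, and let $E$ be the $K$-span of the $q_l$. The maps $\xi\mapsto\alpha T(u\xi)$, with $\alpha,u\in D$, span a non-zero sub-bimodule of $D\otimes_KE$. It has dimension at most $r$ as a left $D$-space, and it contains $1\otimes q$ for some $q\neq0$. So we can write $\xi q=\sum_{s=1}^r\alpha_sT(u_s\xi)$ for all $\xi$. The left side has rank $d^2$ as a $K$-linear map, and each summand on the right has rank at most $\dim_KT(D)$.
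\end{proof}

\begin{proposition}\label{kernel-prop}
Let $d\geq\max(w,1)$, and let $X$ be an $\Omega$-point of $H\otimes M_d$ that is generic over $k$. Then $\dim\ker L_W(X)=\psi_X(C)$ for some $C\in\mathcal L$.
\end{proposition}

\begin{proof}
Choose a basis of $H_1$ whose members have a single non-zero entry, of the form $qaq'$ with $a\in\mathcal A$. Extend it to a basis $(h_b)$ of $H$, and call $b$ \emph{small} if $h_b\in H_1$. Write $X=\sum_bh_b\otimes X_b$ and $A_b=L_W(h_b)$. Then $\rk A_b\leq w$ for small $b$.

The $X_b$ are generic $d\times d$ matrices. After adjoining unused ones, we may assume that there are at least two. Let $F\subset\Omega$ be the field generated by their entries. By Amitsur's theorem (see \cite{Fo}), they generate a division algebra $D\subseteq M_d(F)$ over $k$, of dimension $d^2$ over its center $K\subseteq F$. Consider the map of right $D$-spaces
$$L=\sum_bA_b\otimes X_b:W^+\otimes D\longrightarrow W^-\otimes D.$$
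The exact functor $-\otimes_D\Omega^d$ takes $L$ to $L_W(X)$.

The bimodule $D\cdot\ker L$ equals $E\otimes_KD$ for some subspace $E\subseteq W^+\otimes K$. Let $U\subseteq W\otimes K$ be the submodule generated by the components of the vectors in $E$, and put $C_a=W(a)U(ta)$. The tuple $C$ and the modules $\overline C$, $\underline C$ are defined over $K$, and we regard them as $K$-spaces in this proof. We have
\begin{equation}\label{trace}
E\subseteq U^+\subseteq\overline C^{\,+},\qquad \underline C^-=(JU)^-=\sum_{b\text{ small}}A_bE.
\end{equation}

Fix a small index $b$. For $\xi\in D$, let $\partial_\xi$ be the $k$-derivation of $F$ which, acting entrywise, sends $X_b$ to $\xi$ and the other generic matrices to $0$. It preserves $D$, and hence its center $K$. For $v\in\ker L$, differentiation gives
\begin{equation}\label{derivative}
L(\partial_\xi v)=-(A_b\otimes\xi)v.
\end{equation}

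We claim that $\partial_\xi v\in\overline C^{\,+}\otimes_KD$. Fix $a\in\mathcal A$, an index $i$, and $q\in e_{ta}Ae_{x_i}$. Let $\gamma$ be a non-zero $K$-linear form on $\im W(a)\otimes K$ that vanishes on $C_a$. Define a right $D$-linear map
$$\pi:W^+\otimes D\longrightarrow D,\qquad \pi(u)=\gamma(W(aq)u_i).$$
We have to show that $T(\xi)=\pi(\partial_\xi v)$ is zero. We compute $T$ in two ways.

Since $\pi$ vanishes on $\ker L$, we have $\pi=\rho L$ for a right $D$-linear map $\rho$. Write $A_b=\sum_{l=1}^wu_l\otimes f_l$, with $u_l\in W^-$ and $f_l\in(W^+)^*$. By \eqref{derivative},
$$T(\xi)=-\sum_{l=1}^w\rho(u_l\otimes1)\,\xi\,f_l(v).$$
Next, let $z_s\in D$ be the coordinates of $W(aq)v_i$ in a $k$-basis of $\im W(a)$, and let $\gamma_s\in K$ be the coordinates of $\gamma$. As $W(aq)v_i\in C_a\otimes_KD$, the $z_s$ span a $K$-space of dimension at most $\dim C_a\leq w-1$. Differentiating $\sum_s\gamma_sz_s=0$, we get
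$$T(\xi)=\sum_s\gamma_s\,\partial_\xi z_s=-\sum_s(\partial_\xi\gamma_s)z_s.$$
Thus $\dim_KT(D)\leq w-1$. Since $w(w-1)<d^2$, Lemma \ref{division-lemma} forces $T=0$. This proves the claim.

By the claim and \eqref{derivative}, the space $L(\overline C^{\,+}\otimes_KD)$ contains $(A_b\otimes\xi)v$ for all small $b$, all $\xi\in D$, and all $v\in\ker L$. By \eqref{trace}, it therefore contains $\underline C^-\otimes_KD$. Also, $\ker L\subseteq\overline C^{\,+}\otimes_KD$. After tensoring with $\Omega^d$, these inclusions read $M\subseteq L_W(X)N$ and $\ker L_W(X)\subseteq N$. Hence $\psi_X(C)=\dim\ker L_W(X)$.
\end{proof}

\begin{remark}\label{finite-rmk}
If $A/J$ is representation-finite, its presentation spaces have dense orbits. So \eqref{dominant} remains dominant when all the $\lambda_i$ equal one fixed general element $\lambda\in H$. Lemma \ref{psi-lemma} and Proposition \ref{kernel-prop} then give $\hom(d\sigma,W)/d=\psi_\lambda(C)\leq\hom(n\sigma,W)/n$ for all $n$. Hence every $d\geq\max(w,1)$ is a saturation factor. For a tame quotient the $\lambda_i$ vary independently, and $C$ may depend on all of them. The next section removes this dependence.
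\end{remark}

\section{Sums of generic supermodular functions}\label{lattice-sec}

The bound in the following lemma does not depend on the number of factors of the lattice. For a subspace $C$ of $E\otimes\Omega$, we write $k(C)$ for the residue field of the corresponding point of the Grassmannian.

\begin{lemma}\label{lattice-lemma}
Let $(E_a)$ be a finite family of $k$-vector spaces of dimension at most $w$, and let $\mathcal L$ be the product of the subspace lattices of the spaces $E_a\otimes\Omega$. Suppose that for each $\lambda\in\Omega^h$ we are given a bounded supermodular function $\psi_\lambda:\mathcal L\to\ZZ$, and that
$$\psi_{\tau\lambda}(\tau C)=\psi_\lambda(C)\qquad\text{for all }\tau\in\Aut(\Omega/k).$$
Let $d>w^2/4$, and let $\lambda_1,\dots,\lambda_d\in\Omega^h$ have algebraically independent coordinates over $k$. Then $\psi_{\lambda_1}+\dots+\psi_{\lambda_d}$ attains its maximum at a tuple defined over $k$.
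\end{lemma}

\begin{proof}
Put $k_1=k(\lambda_1)$. Call $C\in\mathcal L$ \emph{free} if
$$\trdeg_{k_1}k_1(C_a)=\trdeg_kk(C_a)\qquad\text{for every }a.$$
So each component is algebraically independent of $\lambda_1$, although the whole tuple need not be.

\emph{Step 1: the sum has a free maximizer.} The maximizers of a supermodular function form a sublattice. Let $C$ be the least maximizer of $\sum_i\psi_{\lambda_i}$. Every permutation of the $\lambda_i$ is induced by an automorphism of $\Omega$ over $k$, and such an automorphism fixes $C$. Therefore the maximum equals $d\,\psi_{\lambda_1}(C)$. For the same reason, the transcendence degree of $\lambda_i$ over $k(C_a)$ does not depend on $i$. If it were less than $h$, we would get
$$
dh=\trdeg_kk(\lambda_1,\dots,\lambda_d)\leq\trdeg_kk(C_a)+d(h-1)\leq\frac{w^2}4+d(h-1),
$$
since Grassmannians of $E_a$ have dimension at most $w^2/4$. This contradicts $d>w^2/4$. Hence $C$ is free.

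\emph{Step 2: among free tuples, $\psi_{\lambda_1}$ has a maximizer defined over $k$.} Let $\mu$ be the maximum of $\psi_{\lambda_1}$ on free tuples. Choose a free tuple $B$ with $\psi_{\lambda_1}(B)=\mu$ and with $\sum_a\dim B_a$ as small as possible. Choose $\tau\in\Aut(\Omega/k_1)$ so that $B'=\tau B$ is algebraically independent of $B$ over $k_1$. Then $\psi_{\lambda_1}(B')=\mu$.

Let $t=\trdeg_kk(B_a)$. The pair $(B_a,B'_a)$ has transcendence degree $2t$ over $k_1$, and at most $2t$ over $k$. So $k(B_a,B'_a)$ is algebraically independent of $k_1$ over $k$, and the same holds for its subfields. It follows that $B\cap B'$ and $B+B'$ are free. By supermodularity, $\psi_{\lambda_1}$ takes the value $\mu$ on both. Minimality gives $B\cap B'=B$, and so $B=B'$. Thus $B$ is algebraic over $k_1$. As $B$ is free, each $B_a$ is algebraic over $k$, and hence defined over $k$.

Finally, $B$ is fixed by $\Aut(\Omega/k)$, so
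$$\sum_i\psi_{\lambda_i}(B)=d\mu\geq d\,\psi_{\lambda_1}(C).$$
By Step 1, the right side is the maximum.
\end{proof}

We can now prove the upper bounds.

\begin{proof}[Proof of Theorem \ref{algebra-thm}]
Let $d>w^2/4$. Since $w^2/4\geq w-1$, we have $d\geq w$. Take a generic $\Omega$-point $(g,\lambda_1,\dots,\lambda_d,Z)$ of the source of \eqref{dominant} for $n=d$. Its image $X$ is generic in $H\otimes M_d$. By Lemma \ref{psi-lemma} and Proposition \ref{kernel-prop},
$$\hom(d\sigma,W)=\max_{C\in\mathcal L}\ \sum_{i=1}^d\psi_{\lambda_i}(C).$$
By Lemma \ref{lattice-lemma}, the maximum is attained at a tuple $B$ defined over $k$. The number $\mu=\psi_\lambda(B)$ is the same for all generic $\lambda$, so $\hom(d\sigma,W)=d\mu$.

Now let $n\geq1$ be arbitrary. Apply parts (1) and (2) of Lemma \ref{psi-lemma} to the same $B$ and to a generic point of the source of \eqref{dominant}. This gives $\hom(n\sigma,W)\geq n\mu$. Therefore
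$$\frac{\hom(d\sigma,W)}d\leq\frac{\hom(n\sigma,W)}n\qquad\text{for all }n\geq1.$$
If $n\sigma\in S(W)$, then $\sigma(\underline d_W)=0$ and the right side vanishes. Hence $d\sigma\in S(W)$ by Theorem \ref{spanning-thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(1)]
Let $\mathcal A$ be the set of arrows having an endpoint $x$ with $\beta(x)\leq w$. They act on $W$ with rank at most $w$. By the definition of $w$, deleting them leaves a disjoint union of Dynkin and Euclidean quivers. Now apply Theorem \ref{algebra-thm} to $A=kQ$.
\end{proof}

\section{Wild quivers}\label{wild-sec}

Call a pair $(W,\sigma)$ \emph{$d$-defective} if $W$ is $\sigma$-semi-stable and none of $\sigma,2\sigma,\dots,d\sigma$ lies in $S(W)$. We construct such pairs on every wild quiver, with dimensions of order $d^2$. The starting point is a variant with three arrows of an example of Derksen and Makam \cite{DM1}. Let $\theta(m)$ be the Kronecker quiver with $m$ arrows.

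\begin{example}\label{kronecker-ex}
Let $x,y$ be $n\times n$ matrices. Consider the following equations for vectors $u_{ij},v_{ij}\in k^n$, where $0\leq i,j\leq d$:
\begin{gather*}
v_{i+1,j}=xv_{ij}\quad(i<d),\qquad u_{ij}=v_{ij}+yu_{i,j+1}\quad(j<d),\\
u_{id}=v_{id},\qquad u_{i0}=0.
\end{gather*}
There are $N=2(d+1)^2$ vector equations in $N$ vector unknowns. The matrix of the system is $A_0\otimes1+A_1\otimes x+A_2\otimes y$, where $W=(A_0,A_1,A_2)$ is a representation of $\theta(3)$ of dimension vector $(N,N)$. After elimination, the system becomes
$$\sum_{j=0}^dy^jx^iv_{0j}=0\qquad(0\leq i\leq d).$$

Suppose that $n\leq d$. Take an eigenvector $e$ of $x$ and a non-trivial relation $\sum_jc_jy^je=0$. Then $v_{0j}=c_je$ is a non-zero solution. A general triple of matrices can be normalized to the form $(1,x,y)$, so $n(1,-1)\notin S(W)$.

For $n=d+1$, take invertible $x,y$ with $yx=\zeta xy$, where $\zeta$ is a primitive $n$-th root of unity. Then $y^jx^i=x^i\zeta^{ij}y^j$, and the Vandermonde matrix $(\zeta^{ij})$ is invertible. So there is no non-zero solution. Thus $(W,(1,-1))$ is $d$-defective.
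\end{example}

\begin{lemma}\label{contract-lemma}
Let $Q$ and $Q'$ be quivers without oriented cycles. Suppose that $Q'$ is a subquiver of $Q$, or is obtained from $Q$ by contracting an arrow. If $Q'$ has a $d$-defective pair with all dimensions at most $b$, then so does $Q$.
\end{lemma}

\begin{proof}
Let $(W',\sigma')$ be the given pair. For a subquiver, extend $W'$ and $\sigma'$ by zero. For the contraction of an arrow $a$, define $W$ by placing the identity map on $a$. Split the weight of the merged vertex as $\sigma(ta)+\sigma(ha)$, with $\sigma(ta)$ very large. A subrepresentation $U$ of $W$ has $U(ta)\subseteq U(ha)$. If equality holds, $U$ comes from $W'$. Otherwise $\sigma(\underline d_U)<0$.

In both cases, $W$ is $\sigma$-semi-stable. A semi-invariant of weight $n\sigma$ restricts to one of weight $n\sigma'$, so it vanishes at $W$ when $1\leq n\leq d$.
\end{proof}

\begin{proposition}\label{wild-prop}
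There is an absolute constant $C$ such that, for every $d\geq1$, every connected wild quiver without oriented cycles has a $d$-defective pair with all dimensions at most $Cd^2$.
\end{proposition}

\begin{proof}
First we allow $C$ to depend on $Q$. If $Q$ has at least three vertices, then it has an exceptional representation whose perpendicular category is equivalent to $\Rep(Q')$, where $Q'$ is connected, wild, without oriented cycles, and has one vertex fewer \cite{R,St}. By iteration, we obtain an exact functor $\Phi:\Rep(\theta(m))\to\Rep(Q)$, with $m\geq3$, that preserves $\Hom$ and $\Ext^1$. Let $\varepsilon_1,\varepsilon_2$ be the dimension vectors of the images of the simple representations at the source and at the sink.

View the representation $W$ of Example \ref{kronecker-ex} as a representation of $\theta(m)$. We have $(1,-1)=\langle\alpha,\cdot\rangle$ for $\alpha=(1,m-1)$, where $\langle\cdot,\cdot\rangle$ is the Euler form. Put $\sigma=\langle\varepsilon_1+(m-1)\varepsilon_2,\cdot\rangle$. By \cite{DW1}, there is a representation $V$ of dimension vector $(d+1)\alpha$ with $\Hom(V,W)=\Ext^1(V,W)=0$. The same vanishing holds for $\Phi V$ and $\Phi W$, so $(d+1)\sigma\in S(\Phi W)$.

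The functor $\Phi$ is given by tensoring with a bimodule that is projective over $k\theta(m)$. So it induces an equivariant morphism
$$\Rep(\theta(m),(N,N))\longrightarrow\Rep(Q,N\varepsilon_1+N\varepsilon_2).$$
Under this morphism, $\sigma$ restricts to $(\sigma(\varepsilon_1),\sigma(\varepsilon_2))=(1,-1)$. Hence $(\Phi W,\sigma)$ is $d$-defective. As $N\leq8d^2$, this proves the assertion for the given $Q$.

It remains to reduce to finitely many quivers. By Lemma \ref{contract-lemma}, we may assume that $Q$ consists of a Euclidean quiver $\Delta$ and one further arrow meeting $\Delta$. If $Q$ has sufficiently many vertices, then $\Delta$ has type $\widetilde{\mathbb A}$ or $\widetilde{\mathbb D}$. Its cycle, or its central path, then contains three consecutive edges whose two inner vertices have valence two in $Q$. Two of these three arrows point in the same direction. Contracting one of the two creates no oriented cycle, and the result is again a Euclidean quiver with one further arrow. Repeating this, we reach a quiver with a bounded number of vertices and arrows. Lemma \ref{contract-lemma} finishes the proof.
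\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(2)]
Take $c=C^{-1/2}$. If $1\leq d\leq c\sqrt w$, then $Q$ has a connected wild subquiver on which $\beta\geq w\geq Cd^2$. Apply Proposition \ref{wild-prop} to this subquiver and extend the resulting pair by zero.
\end{proof}

\section{Separation of points and tangent vectors}\label{separation-sec}

We deduce Theorem \ref{separation-thm} by applying Theorem \ref{algebra-thm} to a quiver with two more vertices.

\begin{proof}[Proof of Theorem \ref{separation-thm}]
We may assume that the moduli space is non-empty. Put $w=w(Q,\beta)$, and let $\mathcal A$ be the set of arrows having an endpoint $x$ with $\beta(x)\leq w$. By Theorem \ref{main-thm}(1), the space $\SI(Q,\beta)_{n\sigma}$ defines a morphism $\varphi_n$ on the moduli space for every $n\geq d$.

Let $R$ be $k\times k$ or $k[\epsilon]/(\epsilon^2)$, and let $W$ be an $R$-point of the semi-stable locus. Thus $W$ is a pair of representations or a tangent vector. Put $c_n(X)=\det_RL_W(X)$ for $X\in H\otimes M_n$. Writing $c_n=(c_n',c_n'')$ in the first case and $c_n=c_n'+\epsilon c_n''$ in the second, define the rational function $r_n=c_n''/c_n'$. By Theorem \ref{spanning-thm}, $\varphi_n$ identifies the two points, or kills the tangent vector, if and only if $r_n$ is constant.

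For a suitable multiple $n$ of $d$, the morphism $\varphi_n$ is a closed embedding. Moreover, tangent vectors at stable points of the moduli space lift to $\Rep(Q,\beta)$. So it is enough to show that if $r_d$ is constant, then $r_n$ is constant for every multiple $n$ of $d$.

\emph{Step 1: $r_n$ is invariant under translation by $H_1\otimes M_n$.} This is clear if $w=0$, so let $w\geq1$. The space $H$ has a basis indexed by triples $(j,i,p)$, where $p$ is a path from $x_i$ to $y_j$. For generic $X$, let $G_{ij}$ be the blocks of $L_W(X)^{-1}$. Let $\ell:R\to k$ be a linear form with kernel $k\cdot1$, and put
$$\nabla^n_{j,i,p}=\ell\bigl(\tr_W(G_{ij}W(p))\bigr).$$
Here $\tr_W$ is the $R$-linear partial trace over $W(x_i)$. So $\nabla^n_{j,i,p}$ is an element of the division algebra generated by the generic $n\times n$ matrices. Jacobi's formula shows that it vanishes if and only if $r_n$ does not depend on the matrix variable indexed by $(j,i,p)$. In particular, all $\nabla^d_{j,i,p}$ vanish.

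Fix a path $p$ in the ideal $J$, say from $x$ to $y$. It meets a vertex of dimension at most $w$. Hence $W(p)=\sum_{l=1}^wu_l\otimes f_l$, with $u_l\in W(y)$ and $f_l\in\Hom_R(W(x),R)$. Form a quiver $\widetilde Q$ by adding vertices $s,t$ and arrows $s\to y$ and $x\to t$. It has no oriented cycles and no path from $s$ to $t$. Let $\widetilde W$ be the representation of $\widetilde Q$ over $k$ that equals $W^{\oplus w}$ on $Q$ and $k$ at $s$ and $t$, with new maps
$$1\longmapsto(u_1,\dots,u_w),\qquad(v_1,\dots,v_w)\longmapsto\ell\Bigl(\sum_lf_l(v_l)\Bigr).$$
Extend $\sigma$ to a weight $\widetilde\sigma$ with $\widetilde\sigma(s)=1$ and $\widetilde\sigma(t)=-1$.

The generic matrix $L_{\widetilde W}$ of weight $n\widetilde\sigma$ is $L_W(X)^{\oplus w}$, bordered by one block row and one block column. Its Schur complement is
\begin{equation}\label{schur}
-\sum_{i,j,q,q'}Y_{i,q'}\,\nabla^n_{j,i,qpq'}\,Y'_{j,q}.
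\end{equation}
Here $q'$ runs over the paths from $x_i$ to $x$, and $q$ over the paths from $y$ to $y_j$. The $Y_{i,q'}$ and $Y'_{j,q}$ are new generic matrices.

For $n=d$, the element \eqref{schur} is zero, so $d\widetilde\sigma\notin S(\widetilde W)$. The arrows in $\mathcal A$ and the two new arrows act on $\widetilde W$ with rank at most $2w^2$, and deleting them leaves a tame quiver. Since $d>(2w^2)^2/4$, Theorem \ref{algebra-thm} shows that no positive multiple of $\widetilde\sigma$ lies in $S(\widetilde W)$. Thus \eqref{schur} is singular for every $n\geq d$. It lies in a division algebra, so it is zero. It is bilinear in the new generic matrices, so all its coefficients vanish. Taking $q$ and $q'$ trivial gives $\nabla^n_{j,i,p}=0$ for all basis elements $(j,i,p)$ of $H_1$.

\emph{Step 2: $r_n$ is constant.} The group $\Gamma_n$ multiplies $c_n$ by a character with values in $k^*$, so $r_n$ is $\Gamma_n$-invariant. On a general direct sum of $n/d$ presentations of weight $d\sigma$, the value of $r_n$ is the product of the values of $r_d$ if $R=k\times k$, and their sum otherwise. Hence $r_n$ is constant on these direct sums. By Step 1, it is constant on the set obtained from them by adding $H_1\otimes M_n$ and applying $\Gamma_n$. This set is dense by \eqref{dominant}.
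\end{proof}

\end{document}
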